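\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title{Base loci of vector bundles without Schur functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fulger and Ray showed that in characteristic zero the augmented and diminished
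base loci of a vector bundle can be computed from either its tensor powers or its
symmetric powers. We deduce this from the pigeonhole principle. We also simplify
the proofs of their pullback formulas.
\end{abstract}

\maketitle

\section{Introduction}

The positivity of a line bundle at a point is measured by the sections of its
powers. A vector bundle $E$ has several kinds of powers, among them
$S^nE=\Sym^nE$ and $T^nE=E^{\otimes n}$, and one would like to know that they
all measure the same thing.

Let $X$ be a projective variety with an ample Cartier divisor $A$. Call a bundle
\emph{generated at $x$} if its global sections span its fiber at $x$. As in
\cite{BKKMSU,FR}, the \emph{augmented} and \emph{diminished base loci} of $E$
are given by
\begin{align*}
x\notin\B_+(E)&\iff S^m(S^qE(-A))\text{ is generated at $x$ for some }q,m\geq1,\\
x\notin\B_-(E)&\iff \text{for each $q\geq1$, }S^m(S^qE(A))
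\text{ is generated at $x$ for some }m\geq1.
\end{align*}
Here $S^qE(D)$ stands for $(S^qE)\otimes\cO_X(D)$, and likewise for $T^qE(D)$.
Our main purpose is an elementary proof of the following result of Fulger and Ray
\cite[Theorem 1.1]{FR}.

\begin{theorem}[\S\ref{sec:tensor}]\label{thm:main}
Let $E$ be a vector bundle on a projective variety $X$ over an algebraically
closed field of characteristic zero. For a point $x\in X$ and an ample Cartier
divisor $A$, these conditions are equivalent:
\begin{enumerate}
\item $T^{mq}E(-mA)$ is generated at $x$ for some $q,m\geq1$.
\item $x\notin\B_+(E)$.
\item $S^{mq}E(-mA)$ is generated at $x$ for some $q,m\geq1$.
\end{enumerate}
\end{theorem}

\noindent The companion statement for $\B_-(E)$ is
Proposition~\ref{prop:minus}. All the content is in $(3)\Rightarrow(1)$. The
proof in \cite{FR} decomposes a tensor power into Schur functors, discards those
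with too many rows, and applies Pieri's rule twice to reach products of symmetric
powers of suitable degrees. That paper credits the method to Jager in the ample
case and to Fulger--Murayama for $(1)\Leftrightarrow(2)$. The use of
representations of $\mathrm{GL}_r$ in this subject goes back to Hartshorne
\cite{Har}. Recently Langer \cite{Lan1,Lan2} used geometric invariant theory to
show that tensor products preserve ampleness and weak positivity in all
characteristics. Those statements concern symmetric powers of a fixed tensor
product, while (1) asks for sections of a tensor power itself.

We use no representation theory. In a local frame, a tensor power of a bundle of
rank $r$ is spanned by words in $r$ letters. A long word repeats some letter $n$
times, and a block of $n$ equal letters is a symmetric tensor. This observation
is Lemma~\ref{lem:words}. The only other input is Serre's theorem on global
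generation, which absorbs a leftover factor of bounded degree just as it does in
\cite{FR}.
\smallskip

The second theorem of Fulger and Ray \cite[Theorem 1.2]{FR} also has a simpler
proof. Write $\NF(f)$ for the union of the curves contracted by a morphism $f$.

\begin{theorem}[\ref{cor:bundles}, \S\ref{sec:twists}]\label{thm:pullback}
Over an algebraically closed field of characteristic zero, consider a surjective
morphism $f:X\to Y$ of projective varieties with $Y$ normal, and a possibly
$\R$-twisted vector bundle $E$ on $Y$. Then
\begin{enumerate}
\item $\B_+(f^*E)=f^{-1}\B_+(E)\cup\NF(f)$.
\item $\B_-(f^*E)=f^{-1}\B_-(E)$, provided that $Y$ is smooth or $f$ is
equidimensional.
\end{enumerate}
\end{theorem}

\noindent For earlier cases in rank one see \cite{BBP,DL,Gom}. The proof in
\cite{FR} treats finite and birational maps separately. It uses Galois closures,
finite multisections, flattening, resolutions, and Nakamaye's theorem. We work
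instead with the monic equation satisfied by a section of a pulled back line
bundle. For stable base loci this device recovers a theorem of Fujita
\cite[Theorem 1.20]{Fuj}, and for Galois covers it appears in \cite{Gom}. From
\cite{FR} we keep the reduction to rank one, the cutting of $X$ by hypersurfaces,
and the idea of bounding orders of vanishing when $Y$ is smooth. That last case
still rests on Nadel vanishing, which enters \cite{FR} through
\cite[Proposition 2.8]{ELMNP}.
\smallskip

The proof of Theorem~\ref{thm:main} is complete by the middle of
\S\ref{sec:tensor}. The later subsections serve only Theorem~\ref{thm:pullback}.

\section{Augmented and diminished base loci}

\subsection{Preliminaries}
The ground field is algebraically closed of characteristic zero. Being generated
at $x$ passes to direct sums, tensor products, and quotients. Serre's theorem
says that if $F$ is coherent and $A$ is ample, then $F(cA)$ is globally generated
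for all large $c$. Throughout, $E$ has rank $r\geq1$.

\subsection{Tensor powers via symmetric powers}\label{sec:tensor}

\begin{lemma}\label{lem:words}
For all $n,j\geq1$, the bundle $T^{(j+r)n}E$ is a quotient of a finite direct sum
of copies of $(S^nE)^{\otimes j}\otimes T^{rn}E$.
\end{lemma}

\begin{proof}
Let $\iota:S^nE\to T^nE$ be the symmetrization map
$v_1\cdots v_n\mapsto\frac1{n!}\sum_{\tau\in\mathfrak S_n}
v_{\tau(1)}\otimes\cdots\otimes v_{\tau(n)}$, so that $\iota(v^n)=v^{\otimes n}$.
Each permutation $\sigma$ of the factors of $T^{(j+r)n}E$ gives a globally
defined map
\[
\sigma\circ(\iota^{\otimes j}\otimes\mathrm{id}):
(S^nE)^{\otimes j}\otimes T^{rn}E\longrightarrow T^{(j+r)n}E.
\]
We check that the sum of these maps is onto, using a local frame
$e_1,\dots,e_r$ of $E$. The target is spanned by the words of length $(j+r)n$ in
the letters $e_i$. A word of length at least $rn$ contains $n$ copies of some
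letter. We can therefore remove $n$ equal letters $j$ times in succession. Thus
each of our words is a permutation of one of the form
\[
e_{i_1}^{\otimes n}\otimes\cdots\otimes e_{i_j}^{\otimes n}\otimes w
=(\iota^{\otimes j}\otimes\mathrm{id})
(e_{i_1}^n\otimes\cdots\otimes e_{i_j}^n\otimes w),
\]
with $w$ a word of length $rn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The natural surjections
\begin{equation}\label{eq:surj}
T^{mq}E(\pm mA)\twoheadrightarrow S^m(S^qE(\pm A))
\twoheadrightarrow S^{mq}E(\pm mA)
\end{equation}
give $(1)\Rightarrow(2)\Rightarrow(3)$. Assume (3) and put $n=mq$. By
Lemma~\ref{lem:words}, the bundle $T^{(j+r)n}E(-A)$ is a quotient of a sum of
copies of
\[
\bigl(S^nE(-mA)\bigr)^{\otimes j}\otimes T^{rn}E\bigl((jm-1)A\bigr).
\]
The first factor is generated at $x$ by assumption. The second is globally
generated for large $j$ by Serre's theorem. Hence $T^{(j+r)n}E(-A)$ is generated
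at $x$, which proves (1).
\end{proof}

For the diminished base locus only the twists change.

\begin{proposition}\label{prop:minus}
In the setting of Theorem~\ref{thm:main}, these conditions are equivalent:
\begin{enumerate}
\item For each $q\geq1$ there is $m\geq1$ such that $T^{mq}E(mA)$ is generated
at $x$.
\item $x\notin\B_-(E)$.
\item For each $q\geq1$ there is $m\geq1$ such that $S^{mq}E(mA)$ is generated
at $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:surj}, only $(3)\Rightarrow(1)$ needs an argument. Given $q$, apply
(3) to $2q$. We get $m$ such that $S^nE(mA)$ is generated at $x$, where $n=2mq$.
Put $M=2m(j+r)$, so that $Mq=(j+r)n$. By Lemma~\ref{lem:words}, the bundle
$T^{Mq}E(MA)$ is a quotient of a sum of copies of
\[
\bigl(S^nE(mA)\bigr)^{\otimes j}\otimes T^{rn}E\bigl((j+2r)mA\bigr),
\]
and this is generated at $x$ for large $j$.
\end{proof}

\begin{remark}
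The characteristic was used only to divide by $n!$. The proofs apply verbatim at
any point of a noetherian $\Q$-scheme with an ample line bundle.
\end{remark}

\subsection{Base loci via the Serre line bundle}
From now on points are closed, and $\eps$ denotes a positive rational number.
Let $\B(D)$ be the stable base locus of a $\Q$-Cartier $\Q$-divisor $D$, that is,
the base locus of $|mD|$ for sufficiently divisible $m$. We use freely that
$\B(D+D')\subseteq\B(D)\cup\B(D')$. In rank one the definitions read
\[
\B_+(D)=\bigcap_{\eps}\B(D-\eps H),\qquad\B_-(D)=\bigcup_{\eps}\B(D+\eps H),
\]
for any ample $H$. Since $\B(D+tH)$ shrinks as $t$ grows, it is enough to let
$\eps$ run through a sequence tending to zero. By noetherianity,
$\B_+(D)=\B(D-\eps H)$ for all small $\eps$.

Let $\pi:\PP(E)\to X$ be the bundle of rank one quotients, and let $\xi$ be the
class of $\cO_{\PP(E)}(1)$. The next result is
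\cite[Propositions 3.1 and 3.2]{BKKMSU}. It is stated there for smooth $X$, so we
include a proof.

\begin{proposition}\label{prop:serre}
$\B_\pm(E)=\pi(\B_\pm(\xi))$.
\end{proposition}

\begin{proof}
Choose $a\geq2$ with $H=\xi+a\pi^*A$ ample. From
$a(q\xi\pm\pi^*A)=(aq\mp1)\xi\pm H$ we get
\[
\B_+(\xi)=\bigcap_{q\geq1}\B(q\xi-\pi^*A),\qquad
\B_-(\xi)=\bigcup_{q\geq1}\B(q\xi+\pi^*A),
\]
and the intersection equals its $q$-th term for large $q$. The sections of
$m(q\xi\pm\pi^*A)$ are those of $S^{mq}E(\pm mA)$. If this bundle is generated at
$x$, then $\pi^{-1}(x)$ misses $\B(q\xi\pm\pi^*A)$. This proves ``$\supseteq$''.

Conversely, suppose that $\pi^{-1}(x)$ misses $\B(q\xi\pm\pi^*A)$. Let $V$ be the
fiber of $E$ at $x$, and trivialize $A$ near $x$. For some $m$, and $n=mq$, the
values at $x$ of the sections of $S^nE(\pm mA)$ form a subspace $W\subseteq S^nV$
with no common zero on $\PP(V)$. By the Nullstellensatz there is $d\geq1$ such
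that $W\cdot S^iV=S^{i+n}V$ for all $i\geq dn$. Then
$W^j\cdot S^{dn}V=S^{(j+d)n}V$ for all $j\geq1$. Consequently
\[
S^{(j+d)n}E\bigl((c\pm jm)A\bigr)\text{ is generated at $x$ whenever }
S^{dn}E(cA)\text{ is globally generated.}
\]
Let $j$ be large. If $x\notin\pi(\B_+(\xi))$, use the lower sign and $c=jm-1$ to
get condition (3) of Theorem~\ref{thm:main}. If $x\notin\pi(\B_-(\xi))$, use the
upper sign, any even $q=2q'$, and $c=(j+2d)m$. Then $S^{Mq'}E(MA)$ is generated
at $x$ for $M=2m(j+d)$, which is condition (3) of Proposition~\ref{prop:minus}.
\end{proof}

\subsection{Pullbacks}
Let $f:X\to Y$ be a surjective morphism of projective varieties with $Y$ normal,
and let $L$ be a $\Q$-Cartier $\Q$-divisor on $Y$. Fix very ample divisors $A$ on
$Y$ and $H$ on $X$ such that $H-f^*A$ is globally generated.

\begin{lemma}[cf.\ \cite{Fuj,Gom}]\label{lem:monic}
If $M$ is a Cartier divisor on $Y$, then every section $u$ of $f^*M$ satisfies an
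equation
\begin{equation}\label{eq:monic}
u^d+(f^*a_1)u^{d-1}+\cdots+f^*a_d=0,\qquad a_i\in H^0(Y,iM).
\end{equation}
In particular $\B(f^*L)=f^{-1}\B(L)$.
\end{lemma}

\begin{proof}
Trivialize $M$ on an affine open set $U$. Then $u$ becomes an element of the
domain $\cO_X(f^{-1}U)$, which is finite over the integrally closed subring
$\cO_Y(U)$. So the minimal polynomial of $u$ over $K(Y)$ has coefficients
$a_i\in\cO_Y(U)$. A change of trivialization multiplies $u$ by a unit $g$ and
$a_i$ by $g^i$, hence the $a_i$ glue. If $u(x)\neq0$, then \eqref{eq:monic} shows
that some $a_i$ is nonzero at $f(x)$. This gives $f^{-1}\B(L)\subseteq\B(f^*L)$.
For the other inclusion, pull back sections.
\end{proof}

\begin{lemma}\label{lem:isolated}
If $x\notin\NF(f)$, then $cf^*A-H$ is generated at $x$ for some $c\geq1$.
\end{lemma}

\begin{proof}
Let $X\xrightarrow{g}Y'\xrightarrow{h}Y$ be the Stein factorization. The point
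$x$ is isolated in its fiber, and the fibers of $g$ are connected, so
$g^{-1}(g(x))=\{x\}$. Thus $g$ is finite over a neighborhood of $g(x)$, and it is
an isomorphism there because $g_*\cO_X=\cO_{Y'}$. As $h^*A$ is ample, the sheaf
$g_*\cO_X(cf^*A-H)=g_*\cO_X(-H)\otimes\cO_{Y'}(ch^*A)$ is globally generated for
large $c$.
\end{proof}

\begin{proposition}\label{prop:pullplus}
$\B_+(f^*L)=f^{-1}\B_+(L)\cup\NF(f)$.
\end{proposition}

\begin{proof}
For small $\eps$, Lemma~\ref{lem:monic} and the choice of $H$ give
\[
f^{-1}\B_+(L)=\B(f^*(L-\eps A))\subseteq\B(f^*L-\eps H)=\B_+(f^*L).
\]
The right side also contains every contracted curve, since $f^*L-\eps H$ has
negative degree on it. Now let $x\notin f^{-1}\B_+(L)\cup\NF(f)$, and take $c$
from Lemma~\ref{lem:isolated}. In
\[
f^*L-\tfrac\eps cH=f^*(L-\eps A)+\tfrac\eps c(cf^*A-H),
\]
neither summand on the right has $x$ in its stable base locus. So
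$x\notin\B_+(f^*L)$.
\end{proof}

When $Y$ is smooth we will use a standard consequence of Nadel vanishing.

\begin{remark}\label{rmk:nadel}
Let $Y$ be smooth. Let $N$ be a Cartier divisor and $\Delta$ an effective
$\Q$-divisor such that $N-\Delta$ is ample. If $\mult_y\Delta<1$, then
$K_Y+N+(\dim Y)A$ is generated at $y$. Indeed, the tensor product of this line
bundle with the multiplier ideal $\mathcal J(\Delta)$ is globally generated
\cite[Proposition 9.4.26]{Laz}, and $\mathcal J(\Delta)$ is trivial at $y$
\cite[Proposition 9.5.13]{Laz}. The Lefschetz principle carries this from
$\mathbb C$ to our ground field.
\end{remark}

\begin{proposition}\label{prop:pullminus}
If $Y$ is smooth or $f$ is equidimensional, then $\B_-(f^*L)=f^{-1}\B_-(L)$.
\end{proposition}

\begin{proof}
We may assume that $L$ is Cartier. The inclusion ``$\subseteq$'' follows from
$\B(f^*L+\eps H)\subseteq f^{-1}\B(L+\eps A)$, and it holds for every morphism of
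projective varieties. For the converse, let $x\notin\B_-(f^*L)$ and $y=f(x)$. We
must show that $y\notin\B_-(L)$. By the first inclusion applied to
$Z\hookrightarrow X$, we may replace $X$ by any subvariety $Z\ni x$ that maps
onto $Y$.

We produce such subvarieties as follows. Put $e=\dim X-\dim Y$. Let $C\ni x$ be
either a point or an irreducible curve not contracted by $f$, and suppose that
$x'\in C$ lies on a fiber $F$ of dimension $e$. Since $C\cap F$ is finite, $e$
general hypersurface sections of large degree containing $C$ cut $F$ in a finite
set. Let $Z\supseteq C$ be an irreducible component of their intersection in $X$.
Then $\dim Z\geq\dim Y$, and $Z\cap F$ is finite and nonempty. Hence $f(Z)=Y$ and
$x'\notin\NF(f|_Z)$.
\smallskip

\noindent\emph{The case $\dim f^{-1}(y)=e$.} This covers equidimensional $f$.
Take $C=\{x\}$ and replace $X$ by $Z$, so that Lemma~\ref{lem:isolated} applies
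at $x$. The identity
\[
f^*(L+\eps A)=(f^*L+\tfrac\eps cH)+\tfrac\eps c(cf^*A-H)
\]
shows that $x\notin\B(f^*(L+\eps A))$ for every $\eps$. Conclude by
Lemma~\ref{lem:monic}.
\smallskip

\noindent\emph{The case $\dim f^{-1}(y)>e$ with $Y$ smooth.} Join $x$ to a point
$x'$ of a general fiber by an irreducible curve $C$, and replace $X$ by $Z$.
Lemma~\ref{lem:isolated} at $x'$ gives a section $t$ of $cf^*A-H$ that is not
identically zero on $C$. Let $\ord$ denote the order of vanishing at a fixed
point over $x$ of the normalization of $C$, and put $b=\ord t<\infty$.

Fix an integer $p\geq1$, and then an integer $q>p\max\{b,c\}$. For some $m$ there
is a section $s$ of $m(qf^*L+H)$ with $s(x)\neq0$. Then $u=st^m$ is a section of
$f^*(m(qL+cA))$ with $\ord u=mb$. In \eqref{eq:monic}, the term $u^d$ cannot have
smaller order than all the others. So for some $i$ we have $a_i\neq0$ and
\[
\mult_y\operatorname{div}(a_i)\leq\ord f^*a_i\leq imb.
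\]
The divisor $\Delta=\frac p{imq}\operatorname{div}(a_i)\sim_\Q pL+\frac{pc}qA$
has $\mult_y\Delta\leq\frac{pb}q<1$, and $pL+A-\Delta$ is ample. By
Remark~\ref{rmk:nadel}, $pL+G$ is generated at $y$, where $G=K_Y+(\dim Y+1)A$
does not depend on $p$. Choose $\ell\geq1$ with $\ell A-G$ globally generated.
Then $y\notin\B(L+\frac\ell pA)$ for all $p$, that is, $y\notin\B_-(L)$.
\end{proof}

\begin{corollary}\label{cor:bundles}
Theorem~\ref{thm:pullback} holds for untwisted bundles.
\end{corollary}

\begin{proof}
Let $f':\PP(f^*E)\to\PP(E)$ be the base change of $f$ along $\pi:\PP(E)\to Y$,
and let $\pi':\PP(f^*E)\to X$ be the projection. The variety $\PP(E)$ is normal,
and it is smooth when $Y$ is. The map $\pi'$ identifies the fiber of $f'$ over
$z$ with the fiber of $f$ over $\pi(z)$. Hence $f'$ is equidimensional when $f$
is, $\pi'(\NF(f'))=\NF(f)$, and $\pi'({f'}^{-1}S)=f^{-1}(\pi(S))$ for every
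$S\subseteq\PP(E)$. Apply Propositions~\ref{prop:pullplus} and
\ref{prop:pullminus} to $f'$ and $\xi$, take images under $\pi'$, and use
Proposition~\ref{prop:serre}.
\end{proof}

\subsection{Real twists}\label{sec:twists}
Let $D$ be an $\R$-Cartier $\R$-divisor. Following \cite[\S1]{ELMNP}, we have
$x\notin\B_+(D)$ exactly when $D-D_0$ is ample for some $\Q$-Cartier
$\Q$-divisor $D_0$ with $x\notin\B(D_0)$. Also $\B_-(D)=\bigcup_H\B_+(D+H)$,
where $H$ runs through the ample $\R$-divisors. Ampleness is an open condition
and is preserved by adding a nef divisor. So for any sequence of nef divisors
$N_i$ whose classes tend to zero,
\[
\B_+(D)=\bigcap_i\B_+(D-N_i),\qquad\B_-(D)=\bigcup_i\B_-(D+N_i).
\]
For $D$ on $Y$, choose the $N_i$ ample with $D-N_i$ (respectively $D+N_i$)
rational. Applying the formulas to $(D,N_i)$ and to $(f^*D,f^*N_i)$ extends
Propositions~\ref{prop:pullplus} and \ref{prop:pullminus} to $D$. This is the
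same approximation as in \cite{FR}.

By definition, the twist of $E$ by an $\R$-Cartier $\R$-divisor $\Theta$ has base
loci $\B_\pm(E\langle\Theta\rangle)=\pi(\B_\pm(\xi+\pi^*\Theta))$. The proof of
Corollary~\ref{cor:bundles}, with $\xi+\pi^*\Theta$ in place of $\xi$, now gives
the twisted case of Theorem~\ref{thm:pullback}.\qed

\end{document}
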